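\documentclass[10pt,a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\II}{\mathbb{I}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TTF}{\mathbb{T}_{\mathsf{F}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\trans}{\mathsf{trans}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\lp}{\mathsf{loop}}
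\newcommand{\surf}{\mathsf{surf}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\sq}{\mathsf{sq}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inh}[1]{\lVert #1\rVert}
\DeclareMathOperator{\susp}{\mathsf{Susp}}

\title{Higher Inductive Types in Cubical Sets\\ by Transport of Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Coquand, Huber and M\"ortberg proved constructively that the cubical
  set model of type theory has spheres, tori, suspensions,
  propositional truncations and pushouts. These types compute strictly
  on all constructors, commute strictly with substitution, and stay in
  the universe of their parameters. This paper gives a simpler proof.
  The delicate point is fibrancy as the parameters vary, which is
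  usually shown by defining transport on each constructor and
  repairing its boundary. We instead move the whole tuple of
  constructors along the path of parameters, using composition for
  $\Sigma$-, $\Pi$- and path types, and apply initiality once. The
  initial algebras all come from one construction, a sequential
  colimit.
\end{abstract}

\tableofcontents

\section{Introduction}

A higher inductive type is generated by points together with paths and
higher cubes between them~\cite{HoTT}. To interpret one in a
homotopical model, fillers for open boxes must be added to the
generators. If the type has parameters, adding fillers for all boxes
over the context is unstable under substitution and may leave the
universe of the parameters~\cite{LS}. Coquand, Huber and
M\"ortberg~\cite{CHM} overcame this in the cubical set model
of~\cite{CCHM} by adding fillers only for boxes that lie in a single
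fiber. One then has to prove that the other boxes can be filled too.

Their proof treats the types one at a time. Each is carved out of a
set of well-founded trees, and each type with parameters is given a
transport operation by recursion on its constructors. Transport does
not commute strictly with maps between parameters, so for pushouts the
obvious clause has the wrong boundary and must be corrected. Later
treatments make the construction of the underlying object
uniform~\cite{Swan,SU} or cover a whole schema~\cite{CH}, and they
still define transport by such clauses.

\paragraph{Contributions}

We give a proof of the result of~\cite{CHM} that needs neither the
trees nor these clauses. Below, $\TT$ is the torus given by a square,
and $\TTF$ is the torus whose $2$-cell connects two composite paths.

\begin{theorem}\label{thm:main}
  Consider any of $\Sp^n$ ($n\geq1$), $\TT$, $\TTF$, $\susp A$,
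  $\inh{A}$ and $A\sqcup_C B$, with parameters in a context $\Gamma$.
  In the cubical set model, and in a constructive meta-theory, it is
  interpreted by a family over $\Gamma$ with a composition structure,
  constructors (including homogeneous composition) and a dependent
  eliminator, such that:
  \begin{enumerate}
  \item the eliminator computes strictly on the constructors of every
    dimension;
  \item all of this structure commutes strictly with substitution;
  \item each univalent universe $U_n$ is closed under the type former.
  \end{enumerate}
\end{theorem}

The new step is Proposition~\ref{prop:comp}. Let $H$ be the higher
inductive type and $\gamma$ a path of parameters. The fiber
$Y=H\gamma(1)$ is fibrant by construction. The ways of interpreting in
$Y$ the constructors with parameters $\gamma(i)$ form an ordinary
type, built from $\Sigma$, $\Pi$ and $\Path$, which therefore has
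composition in the direction $i$. So the actual constructors of $Y$,
given at $i=1$, extend to all $i$. Initiality now yields maps
$H\gamma(i)\to Y$, equal to the identity at $i=1$. They carry any open
box over $\gamma$ into $Y$, where it can be filled.

For the initial algebras we use Kelly's classical
iteration~\cite{Kelly}, which stops at $\omega$ because an open box has
finitely many faces. From the literature we assume only the model
of~\cite{CCHM} with its universes; the rest is proved here.

\paragraph{Outline}

Section~\ref{sec:sem} defines the algebras (\ref{sec:alg}), derives
composition (\ref{sec:comp}) and elimination (\ref{sec:elim}) from
initiality, constructs the initial algebras (\ref{sec:exist}) and
treats universes (\ref{sec:univ}). Section~\ref{sec:syntax} matches
this with the syntactic rules of~\cite{CHM}.
Section~\ref{sec:concl} discusses the scope of the argument and
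related work.

\section{Semantics of higher inductive types}\label{sec:sem}

The meta-theory is constructive set theory with a cumulative hierarchy
of universes $\UU_n$~\cite{Aczel}. The cube category of~\cite{CCHM}
has finite sets of names $I,J,\dots$ as objects, and a map $J\to I$
sends each name in $I$ to an element of the free De~Morgan algebra on
$J$. We write $\II$ for the interval and $\FF$ for the face lattice,
whose elements $\varphi$ are built from $(i=0)$ and $(i=1)$ by finite
meets and joins and determine propositions $[\varphi]$. A context
$\Gamma$ is a presheaf, and a \emph{family} $A$ over $\Gamma$ is a
presheaf $A(I,\rho)$ on its category of elements. As in~\cite{OP}, we
use extensional type theory as the internal language, so $=$ is always
strict equality.

Call a construction \emph{stable} if it commutes strictly with
substitution. Everything written in the internal language is stable.
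So are sums, coequalizers and colimits of sequences of families, which
we compute at each $(I,\rho)$ by the usual set-theoretic formulas. All
these operations preserve the property of being $\UU_n$-valued.

\begin{definition}
  Let $A$ be a family over a type $\Delta$. An \emph{open box} over
  $\gamma:\II\to\Delta$ is a pair $(\varphi,u)$ with $\varphi:\FF$ and
  $u:\Pi(i:\II)\,[\varphi\vee(i=0)]\to A\gamma(i)$. A
  \emph{composition structure} $c_A$ assigns to these data an element
  $c_A\,\gamma\,(\varphi,u)$ of $A\gamma(1)$, equal to $u(1)$ on
  $\varphi$.

  For a single type $Y$, we write $\Bx\,Y$ for the type of open boxes
  in $Y$. A \emph{fibrancy structure} on $Y$ is a map $h:\Bx\,Y\to Y$
  with $h(\varphi,u)=u(1)$ on $\varphi$.
\end{definition}

The types of the model are the families with a composition structure.
Note that a fibrancy structure $h$ on $Y$ gives the \emph{constant}
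family $Y$ over any $\Delta$ the composition structure $c\,\gamma=h$.

A composition structure provides two ways of producing a section over
$\gamma$:
\begin{align*}
  \fil_A\,\gamma\,(\varphi,u)\,i
    &= c_A\,(\lambda j.\,\gamma(i\wedge j))\,
       (\varphi\vee(i=0),\ \lambda j.\,u(i\wedge j)),\\
  \back_A\,\gamma\,a\,i
    &= c_A\,(\lambda j.\,\gamma(i\vee(1-j)))\,((i=1),\ \lambda j.\,a)
    \qquad\text{for } a:A\gamma(1).
\end{align*}
The first extends $u$ and ends in $c_A\,\gamma\,(\varphi,u)$. The
second ends in $a$.

\begin{lemma}[\cite{CCHM,OP}]\label{lem:closure}
  Let $A$ over $\Delta$ and $B$ over $\Sigma_\Delta A$ have
  composition structures, and let $a,b$ be sections of $A$. Then
  $\Sigma_AB$, $\Pi_AB$ and $\Path\,A\,a\,b$ have composition
  structures.
\end{lemma}
\begin{proof}
  For an open box $(\varphi,u)$ over $\gamma$ take, respectively,
  \begin{align*}
    &\bigl(\bar u(1),\ c_B\,(\lambda i.\,(\gamma(i),\bar u(i)))\,
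       (\varphi,\pi_2u)\bigr)
      &&\text{where } \bar u=\fil_A\,\gamma\,(\varphi,\pi_1u),\\
    &\lambda x.\ c_B\,(\lambda i.\,(\gamma(i),\bar x(i)))\,
       (\varphi,\lambda i.\,u(i)(\bar x(i)))
      &&\text{where } \bar x=\back_A\,\gamma\,x,\\
    &\lambda j.\ c_A\,\gamma\,(\varphi\vee(j=0)\vee(j=1),\ v),
  \end{align*}
  where $v(i)$ is $u(i)(j)$ on $\varphi\vee(i=0)$, is $a\gamma(i)$ on
  $(j=0)$, and is $b\gamma(i)$ on $(j=1)$. Each of the three equals
  $u(1)$ on $\varphi$.
\end{proof}

These are formulas of the internal language, so $\Delta$, $A$ and $B$
may depend on further variables. Composition is then assumed, and
obtained, only along paths in $\Delta$, with the further variables
held fixed. This is how we shall use the lemma.

\subsection{Algebras}\label{sec:alg}

Fix one of the six type formers and its parameters over $\Gamma$: none,
a family $A$, or families $A,B,C$ with maps $f:C\to A$ and $g:C\to B$.
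Let $\rho:\Gamma$, let $Y$ be a type with a fibrancy structure $h$, and
write $x\sim y$ for $\Path\,Y\,x\,y$. We define the type
$\Str_\rho(Y,h)$ of \emph{structures} on $Y$ as the $\Sigma$-type of
the following components.
\[
\begin{array}{ll}
  \Sp^n & \base:Y,\quad \lp:\II^n\to Y,\quad
          \lp\,\vec\imath=\base \text{ if some $i_k$ is $0$ or $1$}\\[4pt]
  \TT   & b:Y,\quad p,q:b\sim b,\quad \surf:\II^2\to Y,\\
        & \surf\,0\,j=\surf\,1\,j=p\,j,\quad
          \surf\,i\,0=\surf\,i\,1=q\,i\\[4pt]
  \TTF  & b:Y,\quad p,q:b\sim b,\quad \surf:\II^2\to Y,\\
        & \surf\,0\,j=p\cdot_jq,\quad \surf\,1\,j=q\cdot_jp,\quad
          \surf\,i\,0=\surf\,i\,1=b\\[4pt]
  \susp A & \mathsf N,\mathsf S:Y,\quad
          \merid:A\rho\to\mathsf N\sim\mathsf S\\[4pt]
  \inh A & \inc:A\rho\to Y,\quad \sq:\Pi(x,y:Y)\ x\sim y\\[4pt]
  A\sqcup_CB & \inl:A\rho\to Y,\quad \inr:B\rho\to Y,\quad
          \push:\Pi(c:C\rho)\ \inl(f\,c)\sim\inr(g\,c)
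\end{array}
\]
Here $p\cdot_jq=h(\beta_{p,q}(j))$, where the box $\beta_{p,q}(j)$ has
formula $(j=0)\vee(j=1)$ and is given by $p\,j$ on $(i=0)$, by $b$ on
$(j=0)$, and by $q\,i$ on $(j=1)$.

\begin{definition}
  An \emph{algebra} over $\Gamma$ is a family $Y$ over $\Gamma$
  together with, internally for all $\rho:\Gamma$, a fibrancy
  structure $h_\rho$ on $Y\rho$ and an element of
  $\Str_\rho(Y\rho,h_\rho)$. A \emph{homomorphism} is a map of
  families that commutes strictly with $h$ and with each component of
  the structure.
\end{definition}

The next statement is proved in Section~\ref{sec:exist}.

\begin{proposition}\label{prop:init}
  For every context and all parameters there is an initial algebra
  $H$. It is stable, and it is $\UU_n$-valued if the parameters are.
\end{proposition}

We write $\hcomp$ for the fibrancy structure of $H$ and call the
components of its structure the \emph{constructors}. By stability,
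$H\sigma$ is initial for every $\sigma:\Delta\to\Gamma$. By uniqueness,
the homomorphism from $H$ to a given algebra then commutes with
substitution as well.

\subsection{Composition}\label{sec:comp}

\begin{proposition}\label{prop:comp}
  If the parameters have composition structures, then $H$ has a stable
  composition structure.
\end{proposition}
\begin{proof}
  Let $\gamma:\II\to\Gamma$. Put $Y=H\gamma(1)$, let $h$ be its
  fibrancy structure, and let $s_1$ be its tuple of constructors.
  Consider the family over $\II$
  \[
    S(i)=\Str_{\gamma(i)}(Y,h).
  \]
  It has a section $s$ with $s(1)=s_1$. Indeed, if there are no
  parameters, then $S$ is constant and we take $s(i)=s_1$. Otherwise
  $S$ is built by $\Sigma$, $\Pi$ and $\Path$ from the parameters,
  reindexed along $\gamma$, and the constant family $Y$. So $S$ has a
  composition structure by Lemma~\ref{lem:closure}, and we take
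  $s=\back_S\,\id_\II\,s_1$.

  Over the context $(\gamma:\Gamma^\II,\ i:\II)$ we now have two
  algebras for the parameters at $\gamma(i)$, namely the initial one
  $H\gamma(i)$ and $(Y,h,s(i))$. Let
  \[
    r_i:H\gamma(i)\to Y
  \]
  be the unique homomorphism. Since $s(1)=s_1$, the map $r_1$ is an
  endomorphism of an initial algebra, so $r_1=\id$. For an open box
  $(\varphi,u)$ over $\gamma$, define
  \begin{equation}\label{eq:comp}
    c_H\,\gamma\,(\varphi,u)=h\bigl(\varphi,\ \lambda i.\,r_i(u(i))\bigr).
  \end{equation}
  On $\varphi$ this equals $r_1(u(1))=u(1)$, as required.

  The section $s$ depends on $\gamma$ only through the reindexed
  parameters and their composition structures. It is therefore stable,
  and hence so are $r$ and $c_H$.
\end{proof}

There is no circularity: $Y$ depends on $\gamma$, but $\gamma$ is held
fixed while we compose in $S$, so only $h$ is used. Note also that the
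parameters occur in $S$ only as domains of $\Pi$-types, so they are
used only through $\back$. Thus it is enough, as in~\cite{CHM}, that
they have transport structures (recalled in Section~\ref{sec:trans}).

\subsection{Elimination}\label{sec:elim}

Here we use the usual argument by total spaces, as~\cite{CHM} does. Let
$P$ be a family of any size over $\Gamma.H$ with a composition
structure, and put $E\rho=\Sigma(x:H\rho)\,P(\rho,x)$. The formula for
$\Sigma$ in Lemma~\ref{lem:closure}, with $\rho$ held fixed, gives
$E\rho$ a fibrancy structure that $\pi_1$ preserves. By \emph{methods}
for $P$ we mean a structure on $E$ that makes $\pi_1:E\to H$ a
homomorphism. Its first components are prescribed, and its second
components are the premises of the elimination rule (see
Section~\ref{sec:rules}).

\begin{proposition}\label{prop:elim}
  Given methods for $P$, there is a stable section $\elim$ of $P$ such
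  that $x\mapsto(x,\elim\,x)$ is a homomorphism $H\to E$.
\end{proposition}
\begin{proof}
  Let $w:H\to E$ be the unique homomorphism. Then $\pi_1w=\id$ by
  initiality, and we put $\elim=\pi_2w$.
\end{proof}

The equations saying that this map is a homomorphism are the
computation rules, one for each constructor and one for $\hcomp$.

\subsection{Existence of initial algebras}\label{sec:exist}

We now argue externally, in the category of families over $\Gamma$.
The following lemma is a form of Kelly's construction~\cite{Kelly}.

\begin{lemma}\label{lem:kelly}
  Let $K$ be an endofunctor that preserves colimits of sequences, let
  $\eta:\id\to K$ be natural, and let $\theta_0:KX_0\to X_1$ be any
  map. Consider triples $(Y,\ a:KY\to Y,\ m:X_1\to Y)$ such that
  \[
    a\eta=\id \qquad\text{and}\qquad m\theta_0=a\circ K(m\theta_0\eta),
  \]
  with the maps that commute with $a$ and $m$ as morphisms. There is
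  an initial triple.
\end{lemma}
\begin{proof}
  Given $\theta_k:KX_k\to X_{k+1}$, put $e_k=\theta_k\eta$, and let
  $\theta_{k+1}:KX_{k+1}\to X_{k+2}$ be the coequalizer of
  \[
    \eta\theta_k,\ Ke_k\ :\ KX_k\rightrightarrows KX_{k+1}.
  \]
  Let $H$ be the colimit of the sequence $(X_k,e_k)$, with maps
  $\iota_k:X_k\to H$. Since $\theta_{k+1}\circ Ke_k=e_{k+1}\theta_k$
  and $KH$ is the colimit of the $KX_k$, there is a unique
  $a:KH\to H$ with $a\circ K\iota_k=\iota_{k+1}\theta_k$ for all $k$.
  Composing this equation with $\eta$ gives $a\eta=\id$, and the case
  $k=0$ shows that $(H,a,\iota_1)$ is a triple.

  Let $(Y,a',m)$ be another triple. Morphisms $w:H\to Y$ correspond,
  by $w_k=w\iota_k$, to sequences of maps $w_k:X_k\to Y$ with $w_1=m$
  and
  \begin{equation}\tag{$*_k$}
    w_{k+1}\theta_k=a'\circ Kw_k
  \end{equation}
  for all $k$. Indeed, composing $(*_k)$ with $\eta$ gives
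  $w_{k+1}e_k=w_k$, so such a sequence is a cocone, and $(*_k)$ then
  says that $wa$ and $a'\circ Kw$ agree on $KX_k$.

  There is exactly one such sequence. We must have $w_0=me_0$, and
  then $(*_0)$ is the hypothesis on $m$. If $(*_k)$ holds, then
  \[
    (a'\circ Kw_{k+1})\,\eta\theta_k=w_{k+1}\theta_k=a'\circ Kw_k
    =(a'\circ Kw_{k+1})\circ Ke_k,
  \]
  so by the coequalizer a unique $w_{k+2}$ satisfies $(*_{k+1})$.
\end{proof}

Let $KY$ be the quotient of $Y+\Bx\,Y$ that identifies $(1_\FF,u)$ with
$u(1)$ for $u:Y^\II$, and let $\eta$ be induced by the first summand.
In the case of $\inh A$, add a summand $Y\times Y\times\II$, and
identify $(x,y,0)$ with $x$ and $(x,y,1)$ with $y$. A map $a:KY\to Y$
with $a\eta=\id$ is then the same as a fibrancy structure on the
fibers of $Y$, together with an operation $\sq$ in the case of
$\inh A$. Commuting with $a$ means commuting with these operations.

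\begin{lemma}\label{lem:finite}
  The functor $K$ preserves colimits of sequences.
\end{lemma}
\begin{proof}
  Colimits of sequences of sets commute with sums, coequalizers and
  finite limits. (For finite limits one takes the maximum of finitely
  many stages, which is constructive.) So it suffices to see that,
  for a fixed $\varphi\in\FF(I)$, the elements $(\varphi,u)$ of
  $(\Bx\,Y)(I,\rho)$ form a finite limit of values of $Y$, naturally
  in $Y$. The case $\varphi=1_\FF$ covers $Y^\II$.

  Let $i$ be a fresh name. Then $u$ is a natural family of elements of
  $Y$, indexed by the maps $J\to I\cup\{i\}$ that make
  $\varphi\vee(i=0)$ true. Write this formula as a finite join of
  faces, that is, of consistent conjunctions of equations $(j=0)$ and
  $(j=1)$. A map makes the join true exactly when it factors through
  one of these faces, and two faces meet in a face or not at all.
  Hence $u$ is the same as a finite list of cubes of $Y$, one for each
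  face, that agree on the pairwise intersections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
  We choose $\theta_0$ so that the triples of Lemma~\ref{lem:kelly}
  are the algebras and their morphisms are the homomorphisms.

  For all types but $\TTF$, take $X_0=\emptyset$. Then
  $KX_0=\emptyset$, since a box has a bottom, so the condition on $m$
  is vacuous. Let $X_1$ be the sum of the domains of the constructors
  other than $\sq$, modulo their boundary equations. For $\inh A$ this
  is $A$. For the pushout it is $A+B+C\times\II$ with $(c,0)$
  identified with $f\,c$ and $(c,1)$ with $g\,c$. For $\susp A$,
  $\Sp^n$ and $\TT$ it is the corresponding quotient of
  $2+A\times\II$, of $1+\II^n$ and of $1+\II+\II+\II^2$. A map
  $m:X_1\to Y$ is exactly a choice of these components in $Y$.

  For $\TTF$, let $X_0$ consist of a point $b$ and two loops $p,q$,
  again a quotient of $1+\II+\II$. Obtain $\theta_0:KX_0\to X_1$ by
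  attaching a square to $KX_0$: its sides $(0,j)$ and $(1,j)$ are
  identified with the classes of the boxes $\beta_{p,q}(j)$ and
  $\beta_{q,p}(j)$, and its other two sides with $\eta b$. These
  prescriptions agree at the corners. The condition on $m$ says that
  $m\theta_0=a\circ Km_0$ for a map $m_0:X_0\to Y$, which is
  necessarily $m\theta_0\eta$. So $m$ amounts to a point and two loops
  in $Y$, together with a square whose sides are their two composites
  and two constant paths. This is a $\TTF$-structure.

  In each case $H$ is built from the parameters by $\Bx$, finite
  products, sums, coequalizers and a sequential colimit. It is
  therefore stable, and it is $\UU_n$-valued if the parameters are.
  The maps $\iota_k$ and $\theta_k$ are stable too, and hence so is
  $a$, which they determine.
\end{proof}

\subsection{Universes}\label{sec:univ}

In the model of~\cite{CCHM}, the univalent universe $U_n$ has the
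following property: maps $\Gamma\to U_n$ correspond bijectively, and
naturally in $\Gamma$, to $\UU_n$-valued families over $\Gamma$ with a
composition structure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The family and its constructors are given by
  Proposition~\ref{prop:init}, the composition structure by
  Proposition~\ref{prop:comp}, and the eliminator with its strict
  computation rules by Proposition~\ref{prop:elim}. Each of them was
  shown to be stable. If the parameters are classified by maps into
  $U_n$, then $H$ is $\UU_n$-valued, so $(H,c_H)$ is classified by a
  map $\Gamma\to U_n$. By stability this code commutes with
  substitution. The construction does not mention $n$, so it also
  commutes with the inclusions between the universes.
\end{proof}

\section{The rules of cubical type theory}\label{sec:syntax}

We compare the semantics with the rules of~\cite[Section~3]{CHM}.

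\subsection{Constructors and eliminators}\label{sec:rules}

\paragraph{Formation and introduction}

The formation rules are interpreted by $(H,c_H)$ and its code. The
introduction rules and their boundary equations are the table of
Section~\ref{sec:alg}, together with the rule for $\hcomp$.

\paragraph{Elimination}

We omit $\rho$ from the notation. Methods for the pushout consist of
$d_1\,a:P(\inl\,a)$, $d_2\,b:P(\inr\,b)$, and
$d_3\,c\,i:P(\push\,c\,i)$ with endpoints $d_1(f\,c)$ and $d_2(g\,c)$.
Proposition~\ref{prop:elim} gives
\[
  \elim(\inl\,a)=d_1\,a,\qquad \elim(\inr\,b)=d_2\,b,\qquad
  \elim(\push\,c\,i)=d_3\,c\,i.
\]
The rules for $\Sp^n$, $\TT$ and $\susp A$ are read off in the same
way. For $\inh A$, the operation $\sq$ on $E$ takes two pairs $(x,x')$
and $(y,y')$. Its second component is a path $d\,x\,y\,x'\,y'$ from
$x'$ to $y'$ over $\sq\,x\,y$, and we obtain
\[
  \elim(\sq\,x\,y\,i)=d\,x\,y\,(\elim\,x)\,(\elim\,y)\,i.
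\]
For all six types, preservation of the fibrancy structure says that
\[
  \elim(\hcomp(\varphi,u))=c_P\,\bar u\,(\varphi,\ \lambda i.\,\elim(u(i))),
\]
where $\bar u$ is the filler of $(\varphi,u)$ derived from $\hcomp$.
For $\TTF$, the square of the method is bounded by the second
components of the two composite paths in $E$. These are compositions
in $P$ along such fillers, as in the rule of~\cite{CHM}.

\subsection{Transport}\label{sec:trans}

The syntax of~\cite{CHM} also fixes particular reduction rules for
composition, stated in terms of an operation $\trans$.
Theorem~\ref{thm:main} does not depend on these rules. For completeness
we show that they can be satisfied too, by choosing a different section
$s$ in Proposition~\ref{prop:comp}.

A \emph{transport structure} on $A$ gives, for $\gamma$ constant on
$\varphi$, a map $t_A^{\gamma,\varphi}:A\gamma(0)\to A\gamma(1)$ that
is the identity on $\varphi$. A composition structure yields one by
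$t_A^{\gamma,\varphi}a=c_A\,\gamma\,(\varphi,\lambda i.\,a)$, and
$\back_A$ is an instance of this operation. We write $\gamma_{i\wedge}$
and $\gamma_{i\vee}$ for $\lambda j.\,\gamma(i\wedge j)$ and
$\lambda j.\,\gamma(i\vee j)$.

Suppose that for $\gamma$ constant on $\varphi$ we have a structure
$\tau(\gamma,\varphi):\Str_{\gamma(0)}(H\gamma(1),\hcomp)$ that equals
the constructors on $\varphi$. Let
$\trans^{\gamma,\varphi}:H\gamma(0)\to H\gamma(1)$ be the induced
homomorphism. It is the identity on $\varphi$ by uniqueness, it
commutes with $\hcomp$, and it acts on constructors as $\tau$
prescribes. Taking $s(i)=\tau(\gamma_{i\vee},(i=1))$ in
Proposition~\ref{prop:comp} gives $r_i=\trans^{\gamma_{i\vee},(i=1)}$,
and \eqref{eq:comp} becomes the rule of~\cite{CHM} for composition.

The remaining rules of~\cite{CHM} describe one such $\tau$. Without
parameters it is the tuple of constructors. For $\susp A$ it is
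$(\mathsf N,\mathsf S,\merid\circ t_A)$, and for $\inh A$ it is
$(\inc\circ t_A,\sq)$. For the pushout it is
$(\inl\circ t_A,\inr\circ t_B,\push')$, where $\push'$ is defined as
follows. For $c:C\gamma(0)$ put
\[
  \bar c(i)=t_C^{\gamma_{i\wedge},\,\varphi\vee(i=0)}c,\qquad
  \alpha_f(i)=t_A^{\gamma_{i\vee},\,\varphi\vee(i=1)}(f\,\bar c(i)).
\]
Then $\alpha_f$ connects $t_A(f\,c)$ to $f(t_C\,c)$ and is constant on
$\varphi$. Define $\alpha_g$ likewise. Now $\push'\,c\,j$ is the
$\hcomp$ of the box with bottom $\push\,(t_C\,c)\,j$ and sides
\[
  (j=0)\mapsto\inl\,\alpha_f(1-i),\qquad
  (j=1)\mapsto\inr\,\alpha_g(1-i),\qquad
  \varphi\mapsto\push\,c\,j.
\]
The stated properties of $\alpha_f$ and $\alpha_g$ show that this is an
open box. Its composite connects $\inl(t_A(f\,c))$ to
$\inr(t_B(g\,c))$ and equals $\push\,c$ on $\varphi$, as required. This
is the boundary correction that Proposition~\ref{prop:comp} avoids.

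\section{Conclusions and related work}\label{sec:concl}

The proof has two independent parts. Proposition~\ref{prop:comp} applies
whenever initial algebras exist and are stable, and the type of
structures is built by $\Sigma$, $\Pi$ and $\Path$ from the carrier and
from types with composition. The shape of the constructors plays no
further role. For example, the nullification type of Swan and
Uemura~\cite[Section~3.1]{SU} has the type of structures
\[
  \Pi(a:A)\,\Pi(z:B\,a\to Y)\ \Sigma(y:Y)\,\Pi(b:B\,a)\ y\sim z\,b.
\]
Given its initial algebra, its fibrancy follows without the transport
operation that they construct by hand.

Section~\ref{sec:exist} is more specific to the setting of
Theorem~\ref{thm:main}. It uses quotient sets, which constructive set
theory provides, and the finiteness of the formulas in the face
lattice. Constructors of infinite arity, infinitary cofibrations, or a
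meta-theory without quotients such as that of~\cite{CHS}, call for a
construction by trees as in~\cite{CHM,Swan}.
Proposition~\ref{prop:comp} applies to the resulting algebras unchanged.

\paragraph{Related work}

Theorem~\ref{thm:main} is due to Coquand, Huber and
M\"ortberg~\cite{CHM}. So are the notion of algebra with fiberwise
composition, the use of initiality to map between fibers, and the idea
behind~\eqref{eq:comp} of squeezing a box into its last fiber. They
write down the required structure on the target fiber by hand. Our
contribution is to obtain it from composition in the type of
structures, a step that we have not found in the literature.

The closest later proof is that of Swan and Uemura~\cite{SU}. They
construct the initial algebras from Swan's $W$-types with
reductions~\cite{Swan}, and they follow~\cite{CHM} for transport. For
suspensions they first form a strict quotient and then add fillers, as
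we do with $X_1$. Cavallo and Harper~\cite{CH} treat a general schema in
Cartesian cubical type theory, with coercion defined by recursion on
constructors and a generic boundary correction. Their aim is an
operational semantics, for which explicit clauses are needed.

The iteration in Lemma~\ref{lem:kelly} is Kelly's~\cite{Kelly}.
Lumsdaine and Shulman~\cite{LS} use his transfinite methods to build
higher inductive types in model categories. Awodey~\cite{Awodey} uses
the iteration, with convergence at $\omega$, to build free uniform Kan
complexes in Cartesian cubical sets.

\begin{thebibliography}{99}

\bibitem{Aczel}
P.~Aczel. On relating type theories and set theories. In \emph{Types
for Proofs and Programs (TYPES '98)}, LNCS 1657, 1999.

\bibitem{Awodey}
S.~Awodey. A cubical model of homotopy type theory. \emph{Annals of
Pure and Applied Logic} 169(12), 2018. arXiv:1607.06413.

\bibitem{CH}
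E.~Cavallo and R.~Harper. Higher inductive types in cubical
computational type theory. \emph{Proc.\ ACM Program.\ Lang.} 3(POPL),
2019.

\bibitem{CCHM}
C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical type theory:
a constructive interpretation of the univalence axiom. In \emph{TYPES
2015}, LIPIcs 69, 2018. arXiv:1611.02108.

\bibitem{CHS}
T.~Coquand, J.~H\"ofer and C.~Sattler. Constructive higher sheaf models
with applications to synthetic mathematics. In \emph{LICS 2026}.
arXiv:2605.15126.

\bibitem{CHM}
T.~Coquand, S.~Huber and A.~M\"ortberg. On higher inductive types in
cubical type theory. In \emph{LICS 2018}. arXiv:1802.01170.

\bibitem{Kelly}
G.~M. Kelly. A unified treatment of transfinite constructions for free
algebras, free monoids, colimits, associated sheaves, and so on.
\emph{Bull.\ Austral.\ Math.\ Soc.} 22, 1980.

\bibitem{LS}
P.~L. Lumsdaine and M.~Shulman. Semantics of higher inductive types.
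\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.} 169, 2020.
arXiv:1705.07088.

\bibitem{OP}
I.~Orton and A.~M. Pitts. Axioms for modelling cubical type theory in a
topos. \emph{Logical Methods in Computer Science} 14(4:23), 2018.

\bibitem{Swan}
A.~W. Swan. $W$-types with reductions and the small object argument.
arXiv:1802.07588, 2018.

\bibitem{SU}
A.~W. Swan and T.~Uemura. On Church's thesis in cubical assemblies.
\emph{Mathematical Structures in Computer Science} 31(10), 2021.
arXiv:1905.03014.

\bibitem{HoTT}
The Univalent Foundations Program. \emph{Homotopy Type Theory:
Univalent Foundations of Mathematics}. Institute for Advanced Study,
2013.

\end{thebibliography}

\end{document}
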